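\documentclass{scrarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand\bF{\mathbb F}
\newcommand\Ga{\mathbb G_a}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cR{\mathcal R}
\newcommand\fn{\mathfrak n}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\lc{\operatorname{lc}}
\newcommand\GL{\operatorname{GL}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Degenerating Anderson modules and the non-existence of Satake compactifications}
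\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
Moduli spaces of Drinfeld modules admit a Satake compactification: it is the projective spectrum of the ring of modular forms, and both the Hodge bundle and the Hecke correspondences extend to it. Anderson's pure $t$-modules play the role of abelian varieties over function fields, and one would expect their moduli spaces to behave in the same way.\\
We prove that this fails in every dimension $d\geq 2$ and every rank $r\geq 2$. No positive power of the Hodge bundle extends Hecke-equivariantly to any compactification, and the ring of modular forms is not finitely generated.\\
The proof rests on a substitute for semistable reduction: a pure $t$-module over a valued field is isogenous to $t$-modules arbitrarily close to having good reduction. It follows that the Hodge bundle carries a unique isogeny-invariant norm of moderate growth. We compute this norm in three ways: from the exponential, from integral models and from modular forms.
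\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Context}
Let $\bF$ be a finite field with $q$ elements and let $A=\bF[t]$. We fix an algebraically closed field $k$ containing the rational function field $\bF(\theta)$, viewed as an $A$-algebra through $t\mapsto\theta$. All base rings are $k$-algebras.

Drinfeld modular varieties have compactifications which closely resemble those of Siegel modular varieties. The Satake compactification was constructed by Kapranov \cite{kapranov} for $A=\bF[t]$ and by Pink \cite{pink} in general. It carries an extension of the universal family, whose Hodge bundle is ample and compatible with Hecke correspondences. It is the basis for the theory of Drinfeld modular forms of arbitrary rank \cite{bbp}. It has since been extended over $\operatorname{Spec}A$ by Hartl and Yu \cite{hartl-yu}, and refined to toroidal compactifications by Fukaya, Kato and Sharifi \cite{fks}.

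All of this concerns objects of dimension one. The counterparts of abelian varieties of higher dimension are the pure abelian $t$-modules of Anderson \cite{anderson}, whose moduli were studied by Hartl \cite{hartl-sheaves}. Their theory over an arbitrary base was set up in \cite{hartl}. Over a perfect base, Gazda and Maurischat \cite{gm} recently obtained a duality between the motive and the comotive of an abelian module, extending the ``abelian equals $A$-finite'' theorem of \cite{maurischat}.

Much less is known when such a family degenerates. Gardeyn \cite{gardeyn} described the degeneration of the motive analytically. Stacks of shtukas have been compactified following Drinfeld and L.~Lafforgue \cite{lafforgue,ngodac,shtukas}, by constructions of a different nature from Satake's. To our knowledge, it has remained open whether the theory of Kapranov and Pink has an analogue in higher dimension. The purpose of this text is to settle that question.

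\subsection{Main construction and results}
Fix integers $d,r\geq1$ and a polynomial $\fn\in A$ prime to $t$. Let $\cM=\cM_{\fn}^{d,r}$ be the stack of polarized $t$-modules of dimension $d$ and rank $r$ with a level $\fn$ structure (Section~\ref{sec:objects}). When $d$ and $r$ are coprime the polarization is no extra datum, and the geometric points of $\cM$ are just the pure $t$-modules with level structure. The \emph{Hodge bundle} is $\omega=\det(\Lie E)^\vee$. A \emph{modular form} of weight $w$ is a section of $\omega^{w}$ which is integral on all integral models (Definition \ref{def:modular}). These form a graded ring $\cR$.

Let $\cH$ be the stack of pairs $(E,h)$, where $E$ is in $\cM$ and $h$ is a nowhere vanishing $t$-torsion section of $E$. The Hecke correspondence at $t$ consists of the two maps $\pi_1,\pi_2:\cH\to\cM$ which send $(E,h)$ to $E$ and to $E/\bF h$. The quotient map is \'etale, so it identifies $\pi_2^*\omega$ with $\pi_1^*\omega$.

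\begin{Definition}\label{def:equivariant}
An \emph{equivariant extension} of $\omega^w$ consists of
\begin{enumerate}
\item a morphism $j:\cM\to X$ to a proper $k$-scheme, a line bundle $\cL$ on $X$ and an isomorphism $j^*\cL\cong\omega^w$;
\item a morphism $j':\cH\to Y$ to a proper $k$-scheme, morphisms $p_1,p_2:Y\to X$ with $p_ij'=j\pi_i$, and an isomorphism $p_2^*\cL\cong p_1^*\cL$ whose pullback to $\cH$ is the above identification.
\end{enumerate}
\end{Definition}

This asks much less than a Satake compactification would provide: $j$ need not be an immersion and $\cL$ need not be ample. For $d=1$, equivariant extensions exist and $\cR$ is finitely generated \cite{pink}. For $r=1$ there is a single $t$-module over $k$, the $d$th tensor power of the Carlitz module. Our main result treats all the remaining cases.

\begin{Theorem}\label{thm:main}
Assume that $d\geq2$ and $r\geq2$.
\begin{enumerate}
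\item No positive power of $\omega$ admits an equivariant extension.
\item The ring $\cR$ of modular forms is not noetherian. In particular, it is not finitely generated.
\end{enumerate}
If $2\leq d\leq r-2$, both statements also hold for the substack $\cM^0\subset\cM$ on which $t$ acts on the Lie algebra by the scalar $\theta$.
\end{Theorem}

For abelian varieties and Drinfeld modules, the Hodge bundle is extended to the boundary by means of semistable reduction. We use the following statement in its place. Throughout, a \emph{valued field} is an algebraically closed extension $K$ of $k$, complete for a non-trivial non-archimedean absolute value which is trivial on $k$.

\begin{Theorem}[Almost good reduction]\label{thm:almost}
Let $E$ be a polarized $t$-module over a valued field, and let $B>1$. There is a finite submodule $H\subset E$, killed by a power of $t$, such that $E/H$ has a standard presentation of size at most $B$.
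\end{Theorem}

The conclusion means that, in suitable coordinates, the leading coefficients of the action of $t$ are units and all the others have absolute value at most $B$ (Definition \ref{def:standard}). Size $1$ would give good reduction. For a Tate curve, the analogous isogenies are those which extract roots of the Tate parameter.

The radius of convergence of the exponential of $E$ defines a norm on $\Lie E$, hence a norm $\|\cdot\|_E$ on the line $\omega_E$. We call it the \emph{canonical norm}. Each integral model $\cE$ of $E$ also defines a norm $|\cdot|_\cE$ on $\omega_E$. From Theorem \ref{thm:almost} we deduce:

\begin{Theorem}\label{thm:norm}
Let $K$ be a valued field and let $E\in\cM(K)$.
\begin{enumerate}
\item We have $\|\cdot\|_E=\sup_\cE|\cdot|_\cE$, where $\cE$ runs through the models of $E$.
\item A model attains this supremum if and only if the comotive of its special fibre has no $(t-\theta)$-torsion.
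\item We have $\sup_f\|f(E)\|_E^{1/w}=1$, where $f$ runs through the modular forms of all weights $w>0$.
\end{enumerate}
\end{Theorem}

The obstruction behind Theorem \ref{thm:main} is that the condition in (2) is not Zariski open. Along a suitable curve in the boundary, it fails exactly when a hypergeometric series terminates, and this happens at infinitely many points. The resulting failure of finite generation is of the kind first observed by Zariski \cite{zariski}. The closest precedent we know is the theorem of Botero, Burgos Gil, Holmes and de Jong on Siegel--Jacobi forms \cite{bbhj}, where an invariant metric also fails to extend. That theorem concerns mixed Shimura varieties, whereas here the phenomenon occurs for pure objects.

Our results are stated for $A=\bF[t]$ in generic characteristic. They say nothing about special characteristic, and they do not exclude compactifications that forgo either the Hodge bundle or the Hecke correspondences.

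Section \ref{sec:objects} introduces polarizations, modular forms and a discriminant. Theorem \ref{thm:almost} is proved in Section \ref{sec:almost}, and Theorem \ref{thm:norm} in Section \ref{sec:norm}. In Section \ref{sec:applications} we deduce Theorem \ref{thm:main} from the existence of certain two-parameter families, which are written down in Section \ref{sec:computations}.

\section{Pure $t$-modules and modular forms}\label{sec:objects}
In this section we fix the moduli problem and construct one section of a power of $\omega$. All the modular forms we need will be obtained from it by Hecke correspondences.

\subsection{Motives, comotives and polarizations}
Let $R$ be a $k$-algebra. A \emph{$t$-module of dimension $d$} over $R$ is a smooth affine $\bF$-vector space scheme $E$ which becomes isomorphic to $\Ga^d$ after a faithfully flat base change, together with an endomorphism $\Phi$ such that $\partial\Phi-\theta$ is nilpotent on $\Lie E$. We let $t$ act by $\Phi$. Following \cite{gm}, we call
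\[
M(E)=\Hom_\bF(E,\Ga)\qquad\text{and}\qquad N(E)=\Hom_\bF(\Ga,E)
\]
the \emph{motive} and the \emph{comotive} of $E$. Both are $R[t]$-modules with an action of the $q$-Frobenius $\tau$ of $\Ga$. We say that $E$ is \emph{abelian of rank $r$} if $M=M(E)$ is finite projective of rank $r$ over $R[t]$.

We use the following standard facts for abelian $E$ (\cite[\S1]{anderson}, \cite[\S\S3, 5, 6]{hartl}).
\begin{itemize}
\item The map $\tau^*M\to M$ is injective, and $m\mapsto dm$ identifies its cokernel with $(\Lie E)^\vee$.
\item For non-zero $\mathfrak a\in A$, the scheme $E[\mathfrak a]$ is finite \'etale, and \'etale locally isomorphic to $(A/\mathfrak a)^r$. If $R$ is an algebraically closed field, restriction gives $M/\mathfrak aM\cong\Hom_\bF(E[\mathfrak a],R)$.
\end{itemize}
A \emph{level $\fn$ structure} is an isomorphism $(A/\fn)^r\cong E[\fn]$.

\begin{Definition}
A \emph{polarization} of an abelian $t$-module is an increasing chain $(\cF_i)_{i\in\mathbb Z}$ of vector bundles on $\mathbb P^1_R$, each extending $M$, such that
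\begin{enumerate}
\item $\ell_i:=\cF_{i+1}/\cF_i$ is an invertible $R$-module, and $\cF_{i+r}=\cF_i(\infty)$;
\item $\tau$ induces maps $\tau^*\cF_i\to\cF_{i+d}$ which are isomorphisms near $\infty$;
\item $\cF_0$ has Euler characteristic zero on each fibre.
\end{enumerate}
\end{Definition}

\begin{Remark}
The subchain $(\cF_{di})_i$ is an abelian sheaf in the sense of \cite{hartl-sheaves}. Over an algebraically closed field, the Dieudonn\'e--Manin classification shows that $E$ has a polarization exactly when it is pure, and that the polarization is unique if $d$ and $r$ are coprime. We do not use these facts.
\end{Remark}

If $h=(c,0,\ldots,0)$ is a section of $\Ga^d$ with $c\in R^\times$, the quotient by $\bF h$ is the \'etale map
\begin{equation}\label{eq:quotient}
\Ga^d\longrightarrow\Ga^d,\qquad (x_0,x_1,\ldots,x_{d-1})\longmapsto(x_0-c^{1-q}x_0^q,\;x_1,\ldots,x_{d-1}).
\end{equation}
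Let $H\subset E$ be a finite \'etale submodule of order $q^L$, killed by a power of $t$. Locally, $E\to E/H$ is a composite of maps \eqref{eq:quotient} and linear changes of coordinates, so $E/H$ is a $t$-module. Its motive is $M'=\{m\in M: m|_H=0\}$, and $M/M'$ is locally free of rank $L$ over $R$. Hence $E/H$ is abelian of rank $r$. It inherits a level structure from $E$, and the polarization $\cF_i'=\ker(\cF_{i+L}\to M/M')$. We call $E\to E/H$ a \emph{$t$-isogeny}, and we use it to identify $\omega_{E/H}$ with $\omega_E$.

\subsection{Standard presentations}
Let $x_0,\ldots,x_{d-1}$ be the coordinates of $\Ga^d$. The elements
\[
m_{i+dj}:=\tau^jx_i\qquad(0\leq i<d,\ j\geq0)
\]
form an $R$-basis $(m_n)_{n\geq0}$ of $\Hom_\bF(\Ga^d,\Ga)$. We put $\eta=dx_0\wedge\cdots\wedge dx_{d-1}$. Suppose that $E=\Ga^d$ is a $t$-module for which
\begin{equation}\label{eq:standard}
tx_i=\sum_{j=0}^{i+r}a_{ij}m_j,\qquad a_{i,i+r}\in R^\times\qquad(0\leq i<d).
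\end{equation}
Then $tm_n$ is a unit times $m_{n+r}$ plus lower terms, for every $n$. So $m_0,\ldots,m_{r-1}$ is an $R[t]$-basis of $M$, and there are vector bundles $\cF_i$ extending $M$ with $\cF_{i+r}=\cF_i(\infty)$ and $H^0(\cF_i)=\bigoplus_{n<i}Rm_n$. For $i\geq r$, the elements $m_{i-r},\ldots,m_{i-1}$ form a basis of $\cF_i$ near $\infty$. As $\tau m_n=m_{n+d}$, this chain is a polarization.

\begin{Definition}\label{def:standard}
A \emph{standard presentation} of a polarized $t$-module is an isomorphism with one of the form \eqref{eq:standard}. Over a valued field, it has \emph{size at most $B$} if $|a_{i,i+r}|=1$ and $|a_{ij}|\leq B$ for all $i,j$.
\end{Definition}

For any polarized $E$, the maps $\tau^r$ and $t^d$ give isomorphisms $\ell_i^{\,q^r}\cong\ell_{i+dr}\cong\ell_i$. They define a trivialization of $\ell_i^{\,q^r-1}$.

Now let $E$ be defined over a valued field $K$. This trivialization gives a norm on each line $\ell_i$. Put $M_{<i}=H^0(\cF_i)$. This space is zero for $i\ll0$ and has dimension $i$ for $i\gg0$. An element $m\in M_{<i+1}\setminus M_{<i}$ has \emph{degree} $i$, and we write $\lc(m)$ for the norm of its image in $\ell_i$. We set $\lc(0)=0$, and we call $m$ \emph{monic} if $\lc(m)=1$. We have
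\[
\deg(tm)=\deg m+r,\quad \deg(\tau m)=\deg m+d,\quad \lc(tm)=\lc(m),\quad \lc(\tau m)=\lc(m)^q.
\]
In a standard presentation, the $x_i$ are all monic if and only if $|a_{i,i+r}|=1$ for all $i$. One direction is clear, and the other follows on comparing $\tau^rx_i$ with $t^dx_i$.

\subsection{Modular forms and the discriminant}
A \emph{model} of a $t$-module $E$ over a valued field $K$ is a $t$-module $\cE=(\Ga^d,\Phi)$ over $\cO_K$ with an isomorphism $\cE_K\cong E$. We impose no condition on its special fibre $\bar\cE$. We write $|\cdot|_\cE$ for the norms on $\Lie E$ and $\omega_E^w$ whose unit balls are $\Lie\cE$ and $\omega_\cE^w$.

\begin{Definition}\label{def:modular}
A \emph{modular form of weight $w\geq0$} is a section $f$ of $\omega^w$ over $\cM$ such that $|f(E)|_\cE\leq1$ for every valued field $K$, every $E\in\cM(K)$ and every model $\cE$ of $E$.
\end{Definition}

For $d=1$ it is enough to test the stable models, and we recover the definition of \cite{pink}.

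\begin{Proposition}\label{prop:delta}
There is a section $\Delta$ of $\omega^{q^r-1}$ over $\cM$ with the following property. Over a valued field, $\Delta(E)\neq0$ if and only if $E$ has a standard presentation with monic coordinates. In any such presentation, $\Delta(E)=c\,\eta^{q^r-1}$ with $|c|=1$.
\end{Proposition}
\begin{proof}
Let $\lambda=\det R\Gamma(\cF_0)$. As $\cF_0$ has Euler characteristic zero, $\lambda^{-1}$ has a canonical section $\vartheta$, which is invertible exactly where $R\Gamma(\cF_0)$ vanishes. The exact sequence
\[
0\longrightarrow\tau^*\cF_0\longrightarrow\cF_d\longrightarrow(\Lie E)^\vee\longrightarrow0
\]
and the filtration $\cF_0\subset\cdots\subset\cF_d$ give $\lambda^q\otimes\omega\cong\lambda\otimes\ell_0\otimes\cdots\otimes\ell_{d-1}$. Using the trivializations of the $\ell_i^{\,q^r-1}$, we may regard $\Delta:=\vartheta^{(q-1)(q^r-1)}$ as a section of $\omega^{q^r-1}$.

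If $\Delta(E)\neq0$, then $H^1(\cF_i)=0$ and $\dim M_{<i}=i$ for all $i\geq0$. Choose $x_i$ monic of degree $i$, for $0\leq i<d$. Then $m_n$ has degree $n$, so the $m_n$ form a basis of $M$ and we get a standard presentation. Conversely, in a standard presentation $\cF_0\cong\cO(-1)^r$, so $\vartheta$ trivializes $\lambda$. The above isomorphism then sends $\eta$, up to sign, to the tensor product of the images of the $x_i$ in the $\ell_i$.
\end{proof}

\section{Almost good reduction}\label{sec:almost}
Throughout this section, $E$ is a polarized $t$-module over a valued field $K$, and $M$ is its motive. For a polynomial or power series $f$ in $t$, we write $f^{(n)}$ for the result of raising its coefficients to the power $q^n$, where $n\in\mathbb Z$. Polynomials, vectors and matrices carry the Gauss norm $|\cdot|$.

\subsection{The Frobenius norm on the motive}
For each residue class modulo $r$, choose a monic element of $M$ of least degree in that class. Call these elements $b_1,\ldots,b_r$. Each degree occurring in $M$ is that of exactly one $t^jb_i$, so $(b_i)$ is a $K[t]$-basis of $M$. Put $|\sum f_ib_i|_0=\max|f_i|$. The matrix of $\tau$ is invertible over $K(t)$, so there is $c>1$ with
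\[
c^{-1}|m|_0^q\leq|\tau m|_0\leq c\,|m|_0^q\qquad(m\in M).
\]
By Tate's telescoping argument, the limit $\|m\|:=\lim_n|\tau^nm|_0^{1/q^n}$ exists and defines an ultrametric norm on $M$. It satisfies
\begin{equation}\label{eq:frobnorm}
\|tm\|=\|m\|,\qquad\|\tau m\|=\|m\|^q,\qquad\|m\|\leq\big(c\,|\tau^nm|_0\big)^{1/q^n}\quad(n\geq0).
\end{equation}

\begin{Lemma}\label{lem:dominate}
Let $p:M\to\mathbb R_{\geq0}$ be a function with $p(\tau m)=p(m)^q$ and $p(m)\leq C|m|_0$ for some constant $C$. Then $p(m)\leq\|m\|$. In particular $\lc(m)\leq\|m\|$, and $|m(h)|\leq\|m\|$ for every torsion point $h\in E(K)$.
\end{Lemma}
\begin{proof}
Apply the bound to $\tau^nm$, take $q^n$th roots and let $n\to\infty$. For $p=\lc$ we can take $C=1$. For $p(m)=|m(h)|$ we can take for $C$ the maximum of the $|b_i|$ on the finite set $Ah$.
\end{proof}

\subsection{Interpolation on torsion points}
The next proposition contains the main estimate. It says that the elements of $M$ of bounded degree are almost isometrically determined by their values on a well chosen finite submodule.

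\begin{Proposition}\label{prop:interpolation}
Let $B>1$. There exist an integer $L$ and a submodule $H\subset E(K)$ of order $q^L$, killed by a power of $t$, such that:
\begin{enumerate}
\item every integer $\geq L$ is the degree of a monic element of $M$ of norm at most $B$;
\item restriction $M_{<L}\to\Hom_\bF(H,K)$ is bijective, and $\|m\|\leq B\max_{h\in H}|m(h)|$ for $m\in M_{<L}$.
\end{enumerate}
\end{Proposition}
\begin{proof}
\emph{Step 1: $t$-adic coordinates.} Choose a basis $(h_{\alpha,0})_{1\leq\alpha\leq r}$ of $E[t]$, and points $h_{\alpha,j}$ with $th_{\alpha,j+1}=h_{\alpha,j}$. Define
\[
\psi:M\longrightarrow K[\![t]\!]^r,\qquad\psi(m)=\Big(\sum_{j\geq0}m(h_{\alpha,j})t^j\Big)_\alpha.
\]
This map is $K[t]$-linear, satisfies $\psi(\tau m)=\psi(m)^{(1)}$ and induces $M/tM\cong K^r$. Let $\Psi$ be the matrix with columns $\psi(b_i)$. Then $\Psi(0)$ is invertible, and the coefficients of $\Psi$ are bounded by Lemma \ref{lem:dominate}. We enlarge $c$ so that $c\in|K^\times|$ and so that all coefficients of $\Psi(0)^{-1}$ and of $\Psi\Psi(0)^{-1}$ have absolute value less than $c$.

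Let $n$ be a large integer, and set
\[
L=ndr,\qquad\rho=c^{-1/q^n}.
\]
We take $n$ so large that $|\deg b_i|<nd$ for all $i$, that $\dim M_{<L}=L$, and that $\rho^{-(3nd+2)}\leq B$. The last condition can be met because $n/q^n\to0$.

\emph{Step 2: Frobenius coordinates.} Define a $K[t]$-linear map $\gamma:M\to K[t]^r$ by $\tau^nm=\sum_i\gamma(m)_i^{(n)}b_i$. By \eqref{eq:frobnorm}, we have $\|m\|\leq\rho^{-1}|\gamma(m)|$. Let
\[
P=\prod_{j=1}^n\big(t-\theta^{1/q^j}\big)^d\in k[t].
\]
As $(t-\theta)^d$ kills $M/\tau M$, the polynomial $P^{(n)}$ kills $M/\tau^nM$. So there are $b_i'\in M$ with $\tau^nb_i'=P^{(n)}b_i$. Equivalently, $\gamma(b'_i)$ is $P$ times the $i$th basis vector.

The element $b_i'$ is monic, has norm at most $\rho^{-1}$, and has degree $\deg b_i+nd(r-1)<L$. These degrees represent all classes modulo $r$. Hence the elements $t^jb_i'$ prove (1).

\emph{Step 3: comparison of the two.} For a power series with bounded coefficients, put $|\sum v_jt^j|_\rho=\max_j|v_j|\rho^j$. From $\psi(m)^{(n)}=\Psi\gamma(m)^{(n)}$ we get
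\[
\psi(m)=(1+Y)\,G\,\gamma(m),\qquad G=\Psi(0)^{(-n)},\quad 1+Y=\big(\Psi\Psi(0)^{-1}\big)^{(-n)}.
\]
By the choice of $c$, we have $|G^{-1}|\leq\rho^{-1}$ and $|Y|_\rho<1$. In particular $1+Y$ preserves $|\cdot|_\rho$. If $m\in M_{<L}$, then $\deg\tau^nm<L+nd$, so the entries of $\gamma(m)$ have degree at most $3nd$ in $t$. Therefore
\begin{equation}\label{eq:compare}
|\psi(m)|_\rho\geq\rho\,|\gamma(m)|_\rho\geq\rho^{3nd+1}|\gamma(m)|\geq B^{-1}\|m\|\qquad(m\in M_{<L}).
\end{equation}

\emph{Step 4: reduction.} Choose $\beta\in K$ with $|\beta|=\rho$ and put $s=t/\beta$. Then $|\cdot|_\rho$ is the Gauss norm of the Tate algebra $K\langle s\rangle$. Let $\kappa$ be the residue field of $K$. For a finite-dimensional subspace $V\subset K\langle s\rangle^r$, let $\bar V\subset\kappa[s]^r$ be the reduction of its unit ball. Gaussian elimination gives an orthonormal basis of $V$, so $\dim\bar V=\dim V$.

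Take $V=\psi(M_{<L})$, which has dimension $L$. We claim that
\begin{equation}\label{eq:division}
v\in\bar V\ \text{ and }\ v(0)=0\quad\Longrightarrow\quad v/s\in\bar V.
\end{equation}
The space $V$ itself has this property, because $\psi(m)(0)=0$ implies $m\in tM$. Since $b'_i\in M_{<L}$, the space $V$ contains $P(1+Y)v$ for all $v\in K^r$. Moreover $P(1+Y)$ reduces to a non-zero scalar. So evaluation at $0$ is surjective both on $V$ and on $\bar V$, and both kernels have dimension $L-r$. The second kernel contains the reduction of the first, hence is equal to it. This proves \eqref{eq:division}.

\emph{Step 5: choice of $H$.} We construct integers $n_\alpha\geq0$ with sum $L$ such that
\[
\bar V\cap\bigoplus_\alpha s^{n_\alpha}\kappa[s]=0.
\]
Start with all $n_\alpha=0$. If the intersection is non-zero, choose in it a non-zero $v$ of least degree. By \eqref{eq:division}, some coordinate $v_\alpha$ vanishes at $0$ to order exactly $n_\alpha$. Increasing this $n_\alpha$ by one lowers the dimension of the intersection by exactly one. So the process stops after $L$ steps.

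Truncation $V\to\bigoplus_\alpha K[s]/(s^{n_\alpha})$ now has injective reduction. It is therefore isometric, and bijective by dimension. Let $H$ be the $\bF$-span of the $h_{\alpha,j}$ with $j<n_\alpha$. This is a submodule of order $q^L$, restriction to $H$ is bijective on $M_{<L}$, and
\[
|\psi(m)|_\rho=\max_{\alpha}\max_{j<n_\alpha}|m(h_{\alpha,j})|\rho^j\leq\max_{h\in H}|m(h)|\qquad(m\in M_{<L}).
\]
Together with \eqref{eq:compare}, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
Apply Proposition \ref{prop:interpolation} with a constant $B_0>1$. The motive $M'$ of $E/H$ satisfies $M=M'\oplus M_{<L}$. For $0\leq i<d$, choose a monic $y_i\in M$ of degree $L+i$ with $\|y_i\|\leq B_0$, and let $x_i$ be its component in $M'$. The element $y_i-x_i\in M_{<L}$ agrees with $y_i$ on $H$, where $|y_i|\leq B_0$ by Lemma \ref{lem:dominate}. Hence $\|x_i\|\leq B_0^2$.

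The element $m_{i+dj}=\tau^jx_i$ is monic of degree $L+i+dj$, and all non-zero elements of $M'$ have degree at least $L$. So the $m_n$ form a basis of $M'$, and the $x_i$ give a standard presentation of $E/H$ with $|a_{i,i+r}|=1$.

It remains to bound the other coefficients. Put $B_1=B_0^{2q^r}$, so that $\|m_n\|\leq B_1$ for $n<d+r$. If $y=\sum_{j\leq n}c_jm_j$ with $n<d+r$, Lemma \ref{lem:dominate} gives $|c_n|\leq\|y\|$, and then $\|y-c_nm_n\|\leq B_1\|y\|$. Descending induction from $y=tx_i$ yields $|a_{ij}|\leq B_1^{d+r}$. This is at most $B$ when $B_0$ is close to $1$.
\end{proof}

\section{The canonical norm}\label{sec:norm}
We keep a valued field $K$ and a polarized $t$-module $E$ over $K$.

\subsection{Construction}
For $n\geq0$ put $[n]=\theta^{q^n}-\theta$. This lies in $k^\times$ when $n\geq1$. Choose coordinates on $E$ and write $\Phi=\theta+Z+\sum_{j\geq1}A_j\tau^j$, with $Z$ nilpotent. The exponential is the unique series $\exp_E=\sum_{n\geq0}e_n\tau^n$ with $e_0=1$ and $\exp_E\circ\,\partial\Phi=\Phi\circ\exp_E$. It is functorial in $E$, and its coefficients satisfy
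\begin{equation}\label{eq:exp}
[n]e_n+e_nZ^{(n)}-Ze_n=\sum_{j=1}^nA_je_{n-j}^{(j)}.
\end{equation}

\begin{Definition}
For $v\in\Lie E$, let $\|v\|_E=\limsup_n|e_nv^{(n)}|^{1/q^n}$. This is the inverse of the radius of convergence of the series $z\mapsto\exp_E(zv)$.
\end{Definition}

For a morphism $\pi:E\to E'$ we have $\|\partial\pi(v)\|_{E'}\leq\|v\|_E$, because $\pi$ is given by polynomials. In particular, the definition does not depend on the coordinates.

\begin{Proposition}\label{prop:basic}
\begin{enumerate}
\item For every model $\cE$ of $E$, we have $\|v\|_E\leq|v|_\cE$.
\item If the coefficients of $\Phi$ have absolute value at most $B$, there is a model with $|v|_\cE\leq B^{2d}|v|$.
\item For $m\in M$, we have $|dm(v)|\leq\|m\|\,\|v\|_E$.
\item The function $\|\cdot\|_E$ is an ultrametric norm on $\Lie E$, and $t$-isogenies induce isometries.
\end{enumerate}
\end{Proposition}
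\begin{proof}
(1) The operator $X\mapsto XZ^{(n)}-ZX$ is nilpotent, and $[n]$ is a unit. So \eqref{eq:exp} shows that the $e_n$ are integral whenever $\Phi$ is.

(2) We may take $B$ to be the largest absolute value of a coefficient. Then $B\geq1$. The norm $|v|'=\max_{0\leq j<d}|Z^jv|$ satisfies $|v|\leq|v|'\leq B^{d-1}|v|$ and $|Zv|'\leq|v|'$. In an orthonormal basis for $|\cdot|'$, the matrix $Z$ is integral and the $A_j$ have norm at most $B^d$. Multiplying this basis by a scalar of absolute value $B^{-d}$ makes the $A_j$ integral.

(3) By homogeneity, it suffices to show that $|dm(v)|\leq\|m\|$ when $\|v\|_E<1$. As $\Phi$ is an endomorphism of $E$, the map $\partial\Phi$ does not increase $\|\cdot\|_E$, and so neither does $Z$. Hence the series $\exp_E(zZ^iv)$ converge on $|z|\leq1$. The vectors $(\theta+Z)^jv$ are $k$-linear combinations of $v,\ldots,Z^{d-1}v$. So the series
\[
(t^jb_i)(\exp_E(zv))=b_i\big(\exp_E(z(\theta+Z)^jv)\big)
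\]
have uniformly bounded Gauss norms. Let $p(m)$ be the Gauss norm of $m(\exp_E(zv))$. Lemma \ref{lem:dominate} gives $p(m)\leq\|m\|$, and $dm(v)$ is the coefficient of $z$ in this series.

(4) Homogeneity and the ultrametric inequality are clear. The function is finite by (1) and (2), and positive on non-zero vectors by (3). Both $\partial\Phi$ and its inverse lie in $k[Z]$, so $\partial\Phi$ is an isometry. For a $t$-isogeny $\pi$ there is a $t$-isogeny $\pi'$ with $\pi'\pi=\Phi^n$ for some $n$. Hence $\partial\pi$ is an isometry too.
\end{proof}

The \emph{canonical norm} of $\alpha\in\omega_E$ is
\[
\|\alpha\|_E=\sup\frac{|\alpha(v_1,\ldots,v_d)|}{\|v_1\|_E\cdots\|v_d\|_E},
\]
the supremum being taken over all bases of $\Lie E$. It is invariant under $t$-isogenies, and it satisfies $|\alpha|_\cE\leq\|\alpha\|_E$ for every model $\cE$.

\begin{Proposition}\label{prop:volume}
If $E$ has a standard presentation of size at most $B$, then it has a model $\cE$ with
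\[
B^{-2d^2}\leq|\eta|_\cE\leq\|\eta\|_E\leq1.
\]
\end{Proposition}
\begin{proof}
The first two inequalities follow from Proposition \ref{prop:basic}. For the last one we use determinant norms. If $V$ is a finite-dimensional ultrametric normed space, the norm of an element of $\det V$ is the infimum of $\prod\|v_i\|$ over its expressions $v_1\wedge v_2\wedge\cdots$. These norms are multiplicative in short exact sequences, for the induced and quotient norms \cite[\S2]{be}.

Let $D_n$ be the norm of $m_0\wedge\cdots\wedge m_{n-1}\in\det M_{<n}$, so that $D_0=1$. The space $M_{<n}$ has a basis of monic elements $t^jb_i$ of distinct degrees, whose norms are bounded independently of $n$. The $m_j$ are also monic. So $D_n\leq C^n$ for some constant $C$. Now consider the exact sequence
\[
0\longrightarrow\tau M_{<n}\longrightarrow M_{<n+d}\longrightarrow(\Lie E)^\vee\longrightarrow0.
\]
The element $\tau m_0\wedge\cdots\wedge\tau m_{n-1}$ has norm $D_n^q$. By Proposition \ref{prop:basic}(3), the norm of $\eta$ for the quotient norm is at least $\|\eta\|_E$. Hence $D_{n+d}\geq D_n^q\,\|\eta\|_E$, and
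\[
\|\eta\|_E^{(q^n-1)/(q-1)}\leq D_{nd}\leq C^{nd}.
\]
Letting $n\to\infty$ gives $\|\eta\|_E\leq1$.
\end{proof}

\subsection{Stable models}
\begin{Definition}
A $t$-module over an algebraically closed field is \emph{stable} if its comotive has no $(t-\theta)$-torsion. In other words, there is no non-zero homomorphism $\xi$ from $\Ga$ to it with $\Phi(\xi(z))=\xi(\theta z)$.
\end{Definition}

A formal $\bF$-linear solution $\xi$ of this equation is determined by its linear term $v$, because $[n]-Z$ is invertible for $n\geq1$. So the formal solutions are the series $\exp(zv)$ with $Zv=0$. Stability means that no non-zero one is a polynomial.

\begin{Remark}\label{rem:abelian}
An abelian $t$-module of any rank is stable, since its comotive is finite projective by \cite{maurischat,gm}.
\end{Remark}

\begin{Proposition}\label{prop:stable}
A model $\cE$ of $E$ satisfies $|\cdot|_\cE=\|\cdot\|_E$ on $\omega_E$ if and only if $\bar\cE$ is stable.
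\end{Proposition}
\begin{proof}
Suppose that the norms differ. Then there is $v\in\Lie E$ with $\|v\|_E<1=|v|_\cE$. Replacing $v$ by some $Z^jv$, we may assume that $Zv$ reduces to zero. The coefficients of $\exp_E(zv)$ are integral and tend to zero. So this series reduces to a non-zero polynomial solution, and $\bar\cE$ is not stable.

Conversely, let $\xi\in\kappa[\tau]^d$ be a non-zero polynomial solution for $\bar\cE$. Its linear term is non-zero, so its kernel is finite and reduced. The kernel is stable under multiplication by the transcendental element $\theta$, hence is zero. By Euclid's algorithm in $\kappa[\tau]$, a product of elementary matrices sends $\xi$ to a vector whose only non-zero entry is the first. That entry has trivial kernel, so it is a constant.

Lift this product to $\GL_d(\cO_K[\tau])$ and change coordinates accordingly. The first column of $\Phi-\theta$ now reduces to zero. Let $D=\operatorname{diag}(\beta,1,\ldots,1)$ with $|\beta|>1$. If $|\beta|$ is close enough to $1$, then $D^{-1}\Phi D$ is integral. It defines a model $\cE'$ with $\Lie\cE'=D\Lie\cE$. For non-zero $\alpha\in\omega_E$, we get $|\alpha|_\cE<|\alpha|_{\cE'}\leq\|\alpha\|_E$.
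\end{proof}

\subsection{Characterizations of the canonical norm}
\begin{Lemma}\label{lem:quotient}
Let $\pi:E\to E'$ be a $t$-isogeny and let $\cE$ be a model of $E$. Then $E'$ has a model $\cE'$ with $\Lie\cE'=\partial\pi(\Lie\cE)$.
\end{Lemma}
\begin{proof}
By induction, we may assume that $\ker\pi=\bF h$ with $th=0$ and $h\neq0$. In the coordinates of $\cE$, we have $|\Phi(x)|=|x|$ for $|x|<1$. So $|h|\geq1$, and after a change of coordinates in $\GL_d(\cO_K)$ we have $h=(c,0,\ldots,0)$ with $|c|\geq1$. Then $\pi$ is given by \eqref{eq:quotient}. It maps $\cO_K^d$ onto $\cO_K^d$, and its differential is the identity. The action of $t$ on $E'$ therefore preserves $\cO_K^d$, so it has integral coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Part (2) follows from (1) and Proposition \ref{prop:stable}. For the other two parts, let $B>1$ and let $E'=E/H$ be given by Theorem \ref{thm:almost}, with $H$ of order $q^L$.

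(1) By Proposition \ref{prop:volume}, $E'$ has a model $\cE'$ with $|\cdot|_{\cE'}\geq B^{-2d^2}\|\cdot\|_{E'}$ on $\omega_{E'}$. There is a $t$-isogeny $E'\to E$, so $E$ has such a model too, by Lemma \ref{lem:quotient}. Now let $B\to1$.

(3) By (1), a section $f$ of $\omega^w$ is a modular form if and only if its canonical norm is at most $1$ at every point with values in a valued field. In particular the supremum is at most $1$. Moreover, $\Delta$ is a modular form by Propositions \ref{prop:delta} and \ref{prop:volume}.

For a variable object $F$ of $\cM$, the submodules $H'\subset F[t^L]$ of order $q^L$ are parametrized by a finite \'etale cover of constant degree. Let $f_i(F)$ be the $i$th elementary symmetric function of the elements $\Delta(F/H')\in\omega_F^{q^r-1}$. This defines a section $f_i$ of $\omega^{i(q^r-1)}$ over $\cM$. It is a modular form, because the canonical norm is invariant under $t$-isogenies. By the theory of Newton polygons,
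\[
\max_i\|f_i(E)\|_E^{1/i}=\max_{H'}\|\Delta(E/H')\|_E\geq\|\Delta(E')\|_{E'}\geq B^{-2d^2(q^r-1)}.
\]
Again let $B\to1$.
\end{proof}

The same argument gives a uniqueness statement.

\begin{Corollary}\label{cor:unique}
Suppose given a norm $\nu_E$ on $\omega_E$ for each $E\in\cM(K)$, in a way that is invariant under isomorphisms and $t$-isogenies. Suppose also that there is a constant $C$ such that $B^{-C}\leq\nu_E(\eta)\leq B^C$ for every $B$ and every standard presentation of size at most $B$. Then $\nu_E=\|\cdot\|_E$ for all $E$.
\end{Corollary}
\begin{proof}
The positive real number $\nu_E/\|\cdot\|_E$ is unchanged by $t$-isogenies. By Theorem \ref{thm:almost} and Proposition \ref{prop:volume}, it lies between $B^{-C}$ and $B^{C+2d^2}$ for every $B>1$.
\end{proof}

\section{Applications}\label{sec:applications}
The substack $\cM^0$ is stable under $t$-isogenies, so all the preceding results hold for it with the same proofs. In this section, $\cM$ stands for either of the two stacks in Theorem \ref{thm:main}, with $d$ and $r$ in the corresponding range. We use the following input, which is proved in Section \ref{sec:computations}.

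\begin{Proposition}\label{prop:family}
There is a $t$-module $\cE=(\Ga^d,\Phi)$ over $k[a,u]$ such that:
\begin{enumerate}
\item its restriction to $U=\{u(a+u)\neq0\}$ is polarized and, given a level structure, lies in $\cM$;
\item its fibre at $(a,0)$ is stable for infinitely many $a\in k$, and is not stable for infinitely many others.
\end{enumerate}
\end{Proposition}

Let $U'$ be a connected component of the finite \'etale cover of $U$ which parametrizes level structures. Let $S$ be the normalization of $\mathbb A^2$ in $U'$, and let $W\subset S$ be an irreducible component of $\{u=0\}$. The curve $W$ maps onto the $a$-line. So it has infinitely many closed points with stable fibre, and infinitely many with non-stable fibre.

Let $K$ be a completed algebraic closure of a field of Laurent series over $k$. Its residue field is $k$. An \emph{arc at} $y\in W(k)$ is an $\cO_K$-point $\gamma$ of $S$ which reduces to $y$ and whose generic point lies in $U'$. Arcs exist at every $y$. An arc defines an object $E_\gamma\in\cM(K)$, together with a model whose Hodge bundle is generated by $\eta$. By Proposition \ref{prop:stable},
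\begin{equation}\label{eq:dichotomy}
\|\eta\|_{E_\gamma}=1\ \text{ if $\cE_y$ is stable},\qquad\|\eta\|_{E_\gamma}>1\ \text{ otherwise}.
\end{equation}

\subsection{Compactifications}
Let $j:\cM\to X$ be a morphism to a proper $k$-scheme, and let $\cL$ be a line bundle on $X$ with $j^*\cL\cong\omega^w$ and $w>0$. For $E\in\cM(K)$, the point $j(E)$ extends uniquely to $\cO_K$. The pullback of $\cL$ to $\cO_K$ is a lattice in $\omega_E^w$. It defines a norm on $\omega_E^w$, whose $w$th root is a norm $\nu_E^\cL$ on $\omega_E$.

\begin{Lemma}\label{lem:moderate}
The norms $\nu^\cL$ satisfy the growth condition of Corollary \ref{cor:unique}.
\end{Lemma}
\begin{proof}
The objects of $\cM$ of the form \eqref{eq:standard} are parametrized by an affine scheme $T$, whose coordinate ring is finite over $k[a_{ij},a_{i,i+r}^{-1}]$. The absolute value is trivial on $k$. Hence each $g\in\cO(T)$ satisfies $|g|\leq B^{C_g}$ on presentations of size at most $B$, for a constant $C_g$.

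Let $\varphi:T\to X$ be the induced morphism. Cover $X$ by finitely many affine opens $X_i$ on which $\cL$ has a generator $\sigma_i$. Then $g_i=\eta^w/\varphi^*\sigma_i$ is a unit on $\varphi^{-1}(X_i)$. The graph of $\varphi$ embeds $\varphi^{-1}(X_i)$ as a closed subscheme of $T\times X_i$. So $g_i$ and $g_i^{-1}$ come from $\cO(T)\otimes_k\cO(X_i)$.

For $E\in T(K)$, the $\cO_K$-point extending $\varphi(E)$ factors through some $X_i$. Then $\nu^\cL_E(\eta)^w=|g_i(E)|$, and all elements of $\cO(X_i)$ have absolute value at most $1$ at $\varphi(E)$. This gives both bounds.
\end{proof}

\begin{Proposition}\label{prop:notmodel}
There is $E\in\cM(K)$ with $\nu_E^\cL\neq\|\cdot\|_E$.
\end{Proposition}
\begin{proof}
As $S$ is a normal surface and $X$ is proper, the map $U'\to X$ extends to the complement of a finite subset of $S$. There, $\eta^w$ is a rational section of the pullback of $\cL$. Let $\mu$ be its order along $W$.

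All but finitely many $y\in W(k)$ are smooth points of $S$ at which the map is defined and near which the divisor of this section is $\mu W$. Let $\gamma$ be an arc at such a point, and let $g$ be a local equation of $W$. Then $\nu^\cL_{E_\gamma}(\eta)^w=|g(\gamma)|^\mu$, with $0<|g(\gamma)|<1$. Suppose that $\nu^\cL$ is the canonical norm. By \eqref{eq:dichotomy}, a stable fibre gives $\mu=0$ and a non-stable fibre gives $\mu<0$. Both kinds occur infinitely often, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Suppose that $(X,\cL)$ is part of an equivariant extension. For $(E,h)\in\cH(K)$, the point $j'(E,h)$ extends to an $\cO_K$-point of $Y$. Pulling back $p_2^*\cL\cong p_1^*\cL$ to it shows that $E\to E/\bF h$ preserves $\nu^\cL$. Every $t$-isogeny is a composite of such maps. By Lemma \ref{lem:moderate} and Corollary \ref{cor:unique}, $\nu^\cL$ is the canonical norm. This contradicts Proposition \ref{prop:notmodel}.
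\end{proof}

Pink defines the Satake compactification by extending the universal family, allowing the rank of the fibres to drop. That is impossible here, even if Hecke correspondences are disregarded.

\begin{Corollary}
Let $\cM\to X$ be a morphism to a proper $k$-scheme. The universal $t$-module is not the pullback of a $t$-module on $X$ which is Zariski locally isomorphic to $\Ga^d$ and has stable geometric fibres. In particular, it has no such extension with abelian fibres.
\end{Corollary}
\begin{proof}
By Proposition \ref{prop:stable}, the Hodge bundle of such an extension would induce the canonical norm. This contradicts Proposition \ref{prop:notmodel}. The last statement follows from Remark \ref{rem:abelian}.
\end{proof}

\subsection{The ring of modular forms}
\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $f$ be a modular form of weight $w>0$, and write $f=g\,\eta^w$ over $U'$. Each prime divisor of $S$ defines an absolute value on $k(S)$, and hence a point of $\cM$ over a valued field, with model $\cE$. So $g$ has no poles. As $S$ is normal, $g$ is regular on $S$.

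Let $\gamma$ be an arc at a point $y$ with non-stable fibre. We have $|g(\gamma)|\,\|\eta\|_{E_\gamma}^w\leq1$ by Theorem \ref{thm:norm}, so $g(y)=0$ by \eqref{eq:dichotomy}. There are infinitely many such points. Hence $g$ vanishes on all of $W$.

Now fix an arc $\gamma$ at a point with stable fibre, and put $E=E_\gamma$. By \eqref{eq:dichotomy} and what we have just shown, $\|f(E)\|_E=|g(\gamma)|<1$ for every modular form $f$ of positive weight. Forms of weight zero satisfy $|f(E)|\leq1$.

If $\cR$ were noetherian, it would be generated over its part of weight zero by finitely many forms $f_i$, of weights $w_i>0$. Every form $f$ of weight $w>0$ would then satisfy
\[
\|f(E)\|_E^{1/w}\leq\max_i\|f_i(E)\|_E^{1/w_i}<1.
\]
This contradicts Theorem \ref{thm:norm}(3).
\end{proof}

\begin{Remark}
The proof shows that the image of $\cR$ in the domain $k(S)[\eta]$ is already not noetherian. So the failure is not caused by nilpotents, or by the number of components of $\cM$.
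\end{Remark}

\section{Computations}\label{sec:computations}
It remains to prove Proposition \ref{prop:family}. We give one family for $\cM$ and one for $\cM^0$. In both cases we set $u=0$, fix $a\in k$, and compute the formal solutions of $\Phi(\xi(z))=\xi(\theta z)$. Write
\[
x_i(\xi(z))=\sum_{n\geq0}\xi_{i,n}z^{q^n},
\]
with $\xi_{i,n}=0$ for $n<0$. The equation says that the coefficient of $z^{q^n}$ in $((t-\theta)x_i)(\xi(z))$ is $[n]\xi_{i,n}$. Note that the elements $[n]$ are pairwise distinct.

\subsection{A deformation of the tensor powers of the Carlitz module}
Let $d,r\geq2$. Define $\cE$ by
\[
(t-\theta)x_i=m_{i+1}+\delta_{i,d-2}\,a\,m_d+u\,m_{i+r}\qquad(0\leq i<d).
\]
The linear part of $\Phi-\theta$ is strictly triangular, so $\cE$ is a $t$-module. The leading coefficients $a_{i,i+r}$ are equal to $u$, except that $a_{d-2,d}=a+u$ when $r=2$. So $\cE$ has the form \eqref{eq:standard} over $U$. Its fibre at $a=u=0$ is the $d$th tensor power of the Carlitz module.

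For $u=0$, the equations for $\xi$ are
\[
[n]\xi_{i,n}=\xi_{i+1,n}\ \ (i<d-2),\qquad [n]\xi_{d-2,n}=\xi_{d-1,n}+a\,\xi_{0,n-1}^q,\qquad[n]\xi_{d-1,n}=\xi_{0,n-1}^q.
\]
For $n=0$ they say that $\xi_{i,0}=0$ when $i>0$. For $n\geq1$ they determine all the $\xi_{i,n}$ as multiples of $\xi_{0,n-1}^q$, and give
\[
\xi_{0,n}=\frac{1+a[n]}{[n]^d}\,\xi_{0,n-1}^q.
\]
This recursion is of the same kind as those of Thakur's hypergeometric functions \cite{thakur}. A non-zero solution is a polynomial exactly when one of the numerators vanishes. So the fibre at $(a,0)$ is not stable if and only if $a=-1/[n]$ for some $n\geq1$. This set of values is infinite and has infinite complement in $k$, which proves Proposition \ref{prop:family} for $\cM$.

\begin{Remark}
For $u=0$ we have $(1+a(t-\theta))\,\tau x_0=(t-\theta)^dx_0$. Thus $\tau$ acquires a pole at $t=\theta-1/a$, much as a degenerating shtuka acquires a degenerator \cite{lafforgue}. The non-stable fibres are those for which this pole is one of the points $\theta^{q^n}$, $n\geq1$.
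\end{Remark}

\subsection{A family with scalar action on the Lie algebra}
Let $2\leq d\leq r-2$, and write $x_d:=x_0$. Define $\cE$ by
\[
(t-\theta)x_i=\tau x_{i+1}+\delta_{i,d-2}\,a\,\tau^2x_0+u\,m_{i+r}\qquad(0\leq i<d).
\]
All terms on the right lie in $\tau M$ up to scalars, so $\partial\Phi=\theta$. The element $\tau x_{i+1}$ is some $m_j$ with $j\leq d+i+1<i+r$. We also have $\tau^2x_0=m_{2d}$, with $2d\leq(d-2)+r$. So the leading coefficients are again $u$ or $a+u$, and $\cE$ has the form \eqref{eq:standard} over $U$.

For $u=0$, the vector $(\xi_{i,0})_i$ is arbitrary. For $n\geq1$ and $i\neq d-2$, we have $[n]\xi_{i,n}=\xi_{i+1,n-1}^q$, with indices modulo $d$. In particular $\xi_{0,n-2}^q=[n-1]\xi_{d-1,n-1}$, and this holds trivially for $n=1$. The remaining equation becomes
\[
[n]\xi_{d-2,n}=\xi_{d-1,n-1}^q+a\,\xi_{0,n-2}^{q^2}=\big(1+a[n-1]^q\big)\,\xi_{d-1,n-1}^q.
\]
So the semilinear map $(\xi_{i,n-1})_i\mapsto(\xi_{i,n})_i$ is bijective when $1+a[n-1]^q\neq0$, and has a non-zero kernel otherwise. A non-zero polynomial solution therefore exists if and only if $a=-1/[n]^q$ for some $n\geq1$. This proves Proposition \ref{prop:family} for $\cM^0$, and completes the proof of Theorem \ref{thm:main}.

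\end{document}
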